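\documentclass{article}
\usepackage{amsmath, amssymb}

\title{Birational geometry of twisted Pfister quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\F{\text{\bf F}}
\def\arrow{\rightarrow}
\def\qed{\ QED \vspace{.1in}}
\def\End{\text{End}}
\def\tr{\text{tr}}
\def\lp{\langle\langle}
\def\rp{\rangle\rangle}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

The theory of quadratic forms has strong methods for deciding
whether there is a rational map between two quadrics, and very few for
deciding whether there is a birational one. Two conjectures would
close the gap. The quadratic Zariski problem asks whether two anisotropic
quadrics of equal dimension, each with a rational map to the other,
are birational \cite{Ohm}. Totaro's ruledness conjecture says that
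an anisotropic quadric whose first Witt index exceeds 1
is birational to the product of $\P^1$ with some variety
\cite{Totaroauto}, \cite[Conjecture 6.1]{Totarotwo}.

Totaro proved both statements for the nowhere smooth quadrics
of characteristic 2 \cite{Totarotwo}. In characteristic not 2,
the birational classification is known for forms of dimension at most 7,
through work of Knebusch, Ahmad--Ohm and Roussey \cite{Knebusch, AO, Roussey}.
Totaro found further birational maps for Pfister neighbors, neighbors
of Pfister multiples and half-neighbors, and he proved the ruledness conjecture
for forms of odd dimension up to 17, even dimension up to 10,
and dimension 14 \cite{Totarobir}. A new difficulty
appears in dimension 16, where Vishik found a form with first Witt index 2
that has no binary factor. Totaro showed that this form is ruled.

This paper treats the forms of dimension $2^n$ that become similar to
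a Pfister form over a quadratic extension $E$ of the base field $k$.
There are many of them: one can take any diagonalization of a Pfister form
and multiply any set of the entries by a fixed scalar. We prove the ruledness
conjecture for all these forms, for every $n$ and in every characteristic.
The quadric is ruled exactly when the discriminant is trivial
(Theorem \ref{ruled}). In each dimension $2^n\geq 16$, this
covers many forms which, like Vishik's, have no binary factor.

When the discriminant is not trivial, we determine the birational type.
The quadric is birational to the Weil restriction from $E$ to $k$
of a quadric of half its dimension. This solves the quadratic Zariski
problem whenever one of the two quadrics is of this kind,
with no assumption on the other (Theorem \ref{weil}).
In characteristic not 2, we also solve it when one of the forms
has a quaternion division algebra as its Clifford invariant
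and becomes similar to a Pfister form over the function field of
the corresponding conic (Theorem \ref{conic}). The two classes contain
Hoffmann's twisted Pfister forms of degrees 1 and 2. Their stable birational
theory goes back to Hoffmann \cite{Hoffmanntwisted}; the contribution
here is the construction of birational maps. Section \ref{examples}
gives consequences in dimensions other than powers of 2.
We do not prove either conjecture for arbitrary quadrics.

The method is geometric. Over $E$, we find a family of maximal linear
subspaces of the quadric with exactly one member through a general point.
We intersect that member with its conjugate. Two maximal linear
subspaces of a quadric meet in a dimension whose parity
is known, and here the parity is given by the discriminant. One parity
produces a ruling, and the other produces the map to a Weil restriction.
For conics, the argument is carried out with isotropic planes
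for an algebra with involution.

\section{Notation}

We follow the conventions of \cite{Totarotwo}. In particular,
nonsingular means that the polar bilinear form is nondegenerate,
and an isotropic subspace is one on which the form vanishes identically.
Write $X_q$ for the projective quadric of a form $q$, $k(q)$ for its
function field, and $i_1(q)$ for the largest dimension of an isotropic
subspace of $q$ over $k(q)$. Two anisotropic forms are {\it equivalent }if
each is isotropic over the function field of the other. Pfister forms
are nonsingular and are allowed to be hyperbolic. In characteristic not 2,
$\lp a\rp$ means $\langle 1,-a\rangle$, and $\Pi'$ is the complement
of $\langle 1\rangle$ in a Pfister form $\Pi$. Varieties are integral.

Let $q$ be nonsingular of dimension $2m$. Over the separable closure,
its isotropic subspaces of dimension $m$ form two families. Two of them
are in the same family if and only if the dimension of their intersection
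is congruent to $m$ modulo 2. The {\it discriminant }of $q$ is the quadratic
\'etale algebra given by the Galois action on the two families.

We use the following results. All forms in the list are anisotropic
of dimension at least 2, and the characteristic is arbitrary.

\begin{enumerate}
\item[(A)] If a nonsingular form $q$ is hyperbolic over $k(p)$, then
$abp$ is a subform of $q$ for all nonzero values $a$ of $q$ and $b$ of $p$.
If moreover $p$ is a Pfister form, then $q$ is the tensor product of $p$
with a symmetric bilinear form \cite[Theorem 22.5, Corollary 23.6]{EKM}.
\item[(B)] If $\dim q\leq 2^n<\dim p$, then $q$ is anisotropic over $k(p)$
\cite{Hoffmannsep, HL}.
\item[(C)] If $q$ and $p$ are equivalent, then
$\dim q-i_1(q)=\dim p-i_1(p)$ \cite[Theorem 4.1]{KM},
\cite[Theorem 5.2]{Totarotwo}.
\item[(D)] If $i_1(q)=1$, then $X_q$ is not ruled
\cite[Theorem 6.4]{Karpenko}, \cite[Corollary 3.2]{Totarotwo}.
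\item[(E)] If $q$ is nonsingular, then $i_1(q)-1$ is the remainder of
$\dim q-1$ modulo some power of 2 \cite{KarpenkoWitt, Primozic}.
So if $\dim q$ is a power of 2, then so is $i_1(q)$.
\end{enumerate}

\section{Congruences of linear spaces on a quadric}

In this section we construct the families of linear spaces
that we need, and give two ways of turning them into birational maps.

Let $q$ be a nonsingular form of dimension at least 3 on a vector space $V$,
and let $X=X_q$. A {\it congruence }of rank $r$ on $X$ is a morphism
$\lambda$ from a dense open subset $X^{\circ}\subset X$ to the Grassmannian
of $r$-dimensional subspaces of $V$, with two properties for points
$x,y$ of $X^{\circ}$ over any extension field. First, $\lambda(x)$ is an
isotropic subspace containing $x$. Second, if $y$ lies in $\lambda(x)$,
then $\lambda(y)=\lambda(x)$. (The classical name is a congruence of
order one.) The {\it base }$B$ is the closure of the image of $\lambda$.
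It is geometrically integral, since $X$ is.

\begin{lemma}
\label{descent}
Let $E/k$ be a finite extension and $\lambda$ a congruence on $X_E$.
Let $F=k(X)$, let $x\in X(F)$ be the generic point, and let $L$ be the
$F$-subspace $V_F\cap \lambda(x)$ of $V_{F\otimes E}$. Then $X$ is birational
to $Z\times \P^{\dim L-1}$ for some variety $Z$ over $k$.

If $E=k$, then $x\mapsto (\lambda(x),x)$ is a birational map from $X$
to the tautological projective bundle over $B$.
\end{lemma}

{\bf Proof. }Let $F_0\subset F$ be the field of definition of $L$ as a point
of the Grassmannian, and write $L=L_0\otimes_{F_0}F$. Let $y$ be the generic
point of $\P(L_0)$. The space $L_0$ is isotropic and $x$ lies in $L$,
so the morphism $\P(L_0)\arrow X$ is dominant. Hence there is a $k$-embedding
$\iota:F\arrow F_0(y)$ taking $x$ to $y$.

Over the field $F(y)\otimes E$, the point $y$ lies in $\lambda(x)$, and so
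$\lambda(y)=\lambda(x)$. The formation of $L$ commutes with extension of $F$,
because $L$ is the kernel of the $F$-linear map
$V_F\arrow V_{F\otimes E}/\lambda(x)$. Therefore $\iota$ takes the point
$L$ of the Grassmannian to itself; that is, $\iota$ is the identity on $F_0$.
The image of $\iota$ then contains $F_0$ and the coordinates of $y$, and so
$\iota$ is an isomorphism. This proves the first statement.
If $E=k$, then $F_0=k(B)$, which gives the second. \qed

The variety $W$ in the next lemma is modeled on Rost's construction
of norm varieties from symmetric powers \cite{SJ}. Fix $a\in k^*$. Let
$\beta$ be the bilinear form $c_1c_1'+ac_2c_2'$ on $k^2$,
and put $c^{\perp}=(-ac_2,c_1)$. Then $c\mapsto c^{\perp}$ is an involution
of $\P^1$.

\begin{lemma}
\label{double}
Suppose that $X_q$ has a congruence $\lambda$ of rank $r$ with base $B$.
Then $X_{q\perp aq}$ has a congruence of rank $2r$. Moreover,
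$X_{q\perp aq}$ is birational to $W\times\P^{2r-1}$, where $W$ is the
quotient of $B\times B\times \P^1$ by the involution
$(b,b',c)\mapsto (b',b,c^{\perp})$.
\end{lemma}

{\bf Proof. }View $q\perp aq$ as the form $q\otimes\beta$ on $V\otimes k^2$.
For a vector $x=x_1\otimes e_1+x_2\otimes e_2$, put $x(c)=c_1x_1+ac_2x_2$.
When $\beta(c,c)\neq 0$, the vectors $c$ and $c^{\perp}$ are an orthogonal
basis of the plane, and we have the orthogonal decomposition
$$x=\frac{x(c)\otimes c}{\beta(c,c)}+
\frac{x(c^{\perp})\otimes c^{\perp}}{\beta(c^{\perp},c^{\perp})}.$$
If $x$ and $x(c)$ are isotropic, it follows that $x(c^{\perp})$ is isotropic.

Let $U$ be the open set of points $x\in X_{q\perp aq}$ such that the binary
form $c\mapsto q(x(c))$ has exactly two zeros in $\P^1$ over the algebraic
closure, and such that at each zero, $\beta(c,c)\neq 0$ and $x(c)$
is a point of $X_q^{\circ}$. The two zeros are then $c$ and $c^{\perp}$.
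The set $U$ is not empty, as it contains $x_1\otimes e_1+x_2\otimes e_2$ for
any two non-orthogonal geometric points $x_1,x_2$ of $X_q^{\circ}$.
For $x$ in $U$, define
$$\mu(x)=\lambda(x(c))\otimes c\ \oplus\ \lambda(x(c^{\perp}))\otimes c^{\perp}.$$
This is an isotropic subspace of dimension $2r$ which contains $x$.
It is a morphism on the \'etale double cover $\widetilde{U}\arrow U$
of pairs $(x,c)$, and it is symmetric in the two zeros, so it descends to $U$.
Suppose that $y\in U$ lies in $\mu(x)$. Then $y(c)\in\lambda(x(c))$ and
$y(c^{\perp})\in\lambda(x(c^{\perp}))$. So $c$ and $c^{\perp}$ are also
the zeros attached to $y$, and $\mu(y)=\mu(x)$. Thus $\mu$ is a congruence.

Consider the projective bundle over an open subset of $B\times B\times \P^1$
whose fiber at $(b,b',c)$ is $\P(b\otimes c\oplus b'\otimes c^{\perp})$.
By Lemma \ref{descent}, forgetting $b$ and $b'$ is a birational map from
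this bundle to $\widetilde{U}$. The deck transformation corresponds
to $(b,b',c;x)\mapsto (b',b,c^{\perp};x)$. The subspace
$b\otimes c\oplus b'\otimes c^{\perp}$ is invariant, so at the generic
point it is defined over $k(W)$. Taking quotients gives the last statement.
\qed

\begin{corollary}
\label{pfister}
The quadric of an $n$-fold Pfister form, $n\geq 2$, has a congruence
of rank $2^{n-1}$. Its base has dimension $2^{n-1}-1$.
\end{corollary}

{\bf Proof. }For $n=2$, the two rulings of the quadric surface are defined
over $k$, and we use either one. Lemma \ref{double} gives the induction step,
and Lemma \ref{descent} gives the dimension. \qed

Over an infinite field, this base is birational to the quadric of a general
subform of dimension $2^{n-1}+1$. Indeed, that subquadric meets a general
member of the congruence in a single point, which lies in $X^{\circ}$.

\begin{corollary}
\label{multiple}
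Let $q$ and $p$ be nonsingular forms of dimension at least 3 with
birational quadrics. Then $\gamma\otimes q$ and $\gamma\otimes p$
have birational quadrics, for every bilinear Pfister form $\gamma$.
\end{corollary}

{\bf Proof. }We can assume that $\gamma$ has dimension 2. Apply Lemma
\ref{double} to the congruence of rank 1, whose base is the quadric itself.
\qed

The last lemma of this section recognizes a birational map
by counting dimensions.

\begin{lemma}
\label{count}
Let $p$ be an anisotropic form, $F=k(p)$, and $x\in X_p(F)$ the generic point.
Let $Z$ be a variety of dimension $\dim X_p-i_1(p)+1$, let $z\in Z(F)$,
and let $F_0\subset F$ be the residue field of the image of $z$.
Suppose that $p$ has an isotropic subspace $L_0$ over $F_0$ such that $x$ lies
in $L_0\otimes_{F_0} F$. Then $X_p$ is birational to $Z\times \P^{i_1(p)-1}$.
\end{lemma}

{\bf Proof. }We have $\dim L_0\leq i_1(p)$. The field $F$ is generated over
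$F_0$ by the $\dim L_0-1$ affine coordinates of $x$ in $\P(L_0)$. So
$$\dim X_p\leq \text{trdeg}(F_0/k)+\dim L_0-1\leq \dim Z+i_1(p)-1=\dim X_p.$$
Equality holds throughout. Hence $F_0=k(Z)$, and the coordinates
are algebraically independent over $F_0$. \qed

\section{Pfister forms twisted by a quadratic extension}

Throughout this section, $k$ is any field, $E/k$ is a quadratic field
extension (possibly inseparable), and $q$ is an anisotropic form
of dimension $2^n$, $n\geq 2$, such that $q_E$ is similar to a Pfister form.
In particular, $q$ is nonsingular.

\begin{lemma}
\label{odd}
Suppose that the discriminant of $q$ is not trivial. Then the discriminant
is $E$, the form $q_E$ is anisotropic, and $i_1(q)=1$.
\end{lemma}

{\bf Proof. }The discriminant is a separable quadratic extension which splits
over $E$, so it is $E$. Let $K$ be $k$ or $k(q)$, and suppose that $q$ is
hyperbolic over the field $K\otimes E$. By (A), the anisotropic part of $q_K$
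is the norm form of $K\otimes E$ times a bilinear form. The bilinear form
has odd dimension, since the discriminant of $q_K$ is not trivial.
So the anisotropic part has dimension 2 modulo 4. This is impossible for
$K=k$, and so $q_E$ is anisotropic. For $K=k(q)$, the supposition is true,
and we find that $i_1(q)$ is odd. By (E), it is 1. \qed

\begin{theorem}
\label{ruled}
The following are equivalent.

(1) The quadric $X_q$ is ruled over $k$.

(2) The first Witt index of $q$ is greater than 1.

(3) The discriminant of $q$ is trivial.
\end{theorem}

{\bf Proof. }By (D), (1) implies (2), and by Lemma \ref{odd}, (2) implies (3).
Assume (3). Choose a congruence $\lambda$ of rank $2^{n-1}$ on $(X_q)_E$,
by Corollary \ref{pfister}. Let $F=k(q)$, let $x$ be the generic point,
and put $\Lambda=\lambda(x)$ and $L=V_F\cap\Lambda$. The space $L$
contains $x$. By Lemma \ref{descent}, it is enough to show that $L$
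has even dimension.

Suppose that $E/k$ is separable, and let $\overline{\Lambda}$ be the conjugate
of $\Lambda$ over $F$. Each family of maximal isotropic subspaces is defined
over $k$, and so $\Lambda$ and $\overline{\Lambda}$ are in the same family.
Their intersection therefore has even dimension, as $2^{n-1}$ is even.
By Galois descent, that intersection is $L\otimes E$.

Now suppose that $k$ has characteristic 2 and $E=k(\sqrt{t})$. Define
$\partial(v_0+\sqrt{t}\,v_1)=v_1$, for $v_0,v_1$ in $F$ or in $V_F$.
This is a derivation. Let $b$ be the polar form of $q$. Since $b$ vanishes
on $\Lambda$, the pairing $(v,w)\mapsto b(\partial v,w)$ on $\Lambda$
is bilinear over $F\otimes E$. It is alternating, because
$b(\partial v,v)=\partial (q(v))=0$. So its radical has even codimension
in $\Lambda$, hence even dimension. Since $\Lambda^{\perp}=\Lambda$,
the radical consists of the vectors $v\in\Lambda$ with $\partial v\in\Lambda$.
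These are the vectors $v_0+\sqrt{t}\,v_1$ with $v_0$ and $v_1$ in $L$.
So $L$ has even dimension. \qed

The next theorem solves the quadratic Zariski problem for the forms
in this section which are not ruled. For $n=2$, its first part comes down
to the familiar description of a quadric surface as the Weil restriction
of a conic.

\begin{theorem}
\label{weil}
Suppose that the discriminant of $q$ is not trivial. Let $B$ be the base
of any congruence of rank $2^{n-1}$ on $(X_q)_E$. Then $X_q$ is birational
to the Weil restriction $R_{E/k}B$. For any anisotropic form $p$ over $k$,
the following are equivalent.

(1) The forms $p$ and $q$ are equivalent.

(2) The form $p_E$ is similar to $q_E$, and $p$ has nontrivial discriminant.

(3) The quadrics $X_p$ and $X_q$ are birational over $k$.
\end{theorem}

{\bf Proof. }By Lemma \ref{odd}, $E/k$ is separable and $i_1(q)=1$.
So $Z=R_{E/k}B$ is a variety of dimension $2^n-2=\dim X_q$.
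Let $F=k(q)$ and let $x$ be the generic point. Then $\lambda(x)$ is an element
of $B(F\otimes E)=Z(F)$. Let $F_0\subset F$ be the residue field of its image
in $Z$. Then $\lambda(x)$ comes from an isotropic subspace $\Lambda_0$
over $F_0\otimes E$. The subspace $L_0=V_{F_0}\cap\Lambda_0$ is isotropic,
and $L_0\otimes_{F_0}F=V_F\cap \lambda(x)$ contains $x$. By Lemma \ref{count},
$X_q$ is birational to $Z$.

If (2) holds, then $(X_p)_E\cong (X_q)_E$ has a congruence with the same
base $B$. So $X_p$ is also birational to $Z$, and (3) holds. Clearly
(3) implies (1).

Assume (1). We have $\dim p\leq 2^n$ by (B), and $\dim p=2^n-1+i_1(p)$ by (C).
So $\dim p=2^n$ and $i_1(p)=1$. The radical of $p$ stays anisotropic over the
separable extension $E$ \cite[Lemma 2.1]{Totarotwo}, so any $E$-point of $X_p$
would be a smooth point. It would make $E(p)$ purely transcendental over $E$,
and then $q_E$ would be isotropic, contrary to Lemma \ref{odd}. Thus $p_E$
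is anisotropic. Since $q_E$ is hyperbolic over $E(p)$, (A) shows that $p_E$
is similar to $q_E$. Finally, $p$ has nontrivial discriminant
by Theorem \ref{ruled} applied to $p$. \qed

\section{Isotropic planes for algebras with involution}

From here on, $k$ has characteristic not 2. To replace the quadratic
extension by a conic, we need a version of Corollary \ref{pfister} in which
a general isotropic plane lies in exactly one member of the family.

Let $A$ be a central simple algebra of degree $2m$ over $k$ with an orthogonal
involution; see \cite{KMRT} for this theory. Over the algebraic closure,
$A=\End(V)$, and the involution is adjoint to a symmetric bilinear form $b$
on $V$. Let $G_j(A)$ be the corresponding $k$-form of the scheme of
$j$-dimensional isotropic subspaces of $V$. We describe its geometric points
as subspaces. A {\it congruence of planes }for $A$ is a morphism $\lambda$
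from a dense open subset $G^{\circ}\subset G_2(A)$ to $G_m(A)$ such that,
for geometric points $P,P'$ of $G^{\circ}$, we have $P\subset\lambda(P)$, and
$\lambda(P')=\lambda(P)$ whenever $P'\subset \lambda(P)$.

Suppose that $m\geq 3$. Then $G_2(A)$ is geometrically integral of dimension
$4m-7$. Each nonempty fiber of $\lambda$ is open in the Grassmannian of planes
in an $m$-dimensional space, and so it has dimension $2m-4$. Therefore the
closure of the image, again called the base, has dimension $2m-3$.

\begin{lemma}
\label{planes}
Let $A=Q_1\otimes\cdots\otimes Q_n$, $n\geq 2$, be a tensor product
of quaternion algebras with involution. Suppose that the first two involutions
are symplectic and the others are orthogonal. Then $A$ has a congruence
of planes.
\end{lemma}

{\bf Proof. }For $n=2$ we have $m=2$, and we take the identity map of
$G_2(A)$. Let $n\geq 3$, and assume the lemma for $n-1$ over all fields.
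Write $A=D\otimes A'$ with $D=Q_2\otimes Q_3$. The involutions on $D$ and $A'$
are symplectic. The symmetric elements of trace zero in $D$ form
a 5-dimensional space $\Sigma$, which has a basis of anticommuting elements
with squares in $k^*$. Thus $\theta\mapsto\theta^2$ is a nonsingular
quadratic form on $\Sigma$. Fix a nonsingular hyperplane
$\Theta\subset\Sigma$, and let $T$ be the affine quadric
$\{\theta\in\Theta:\theta^2=1\}$.

A point $\theta$ of $T$ gives a symmetric idempotent $e=(1+\theta)/2$.
The algebra $eDe$ is a quaternion algebra with symplectic involution, and so
$eAe=eDe\otimes A'$ satisfies the hypothesis of the lemma with $n-1$ factors.
Geometrically, $V$ is the orthogonal sum of $V_{\theta}$ and $V_{-\theta}$,
where $V_{\theta}$ is the subspace fixed by $\theta$, and $eAe=\End(V_{\theta})$.
Apply the induction hypothesis at the generic point of $T$ and spread out.
We get a dense open subset $T^{\circ}\subset T$, stable under
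$\theta\mapsto -\theta$, and an algebraic family of congruences of planes
$\lambda_{\theta}$ in $V_{\theta}$, for $\theta\in T^{\circ}$.
(The set of $\theta$ where the defining properties fail is constructible
and omits the generic point.) For $n=3$, we take $\lambda_{\theta}$ to be
the identity on all isotropic planes.

Let $G^{\circ}\subset G_2(A)$ be the open subset of planes $P$ with the
following properties.

(i) The elements $\xi\in\Theta$ such that $b(x,\xi x)=0$ for all $x\in P$
form a line, which is spanned by a point $\theta$ of $T^{\circ}$.
(These are three linear conditions on the 4-dimensional space $\Theta$.)

(ii) The projections $P_+$ and $P_-$ of $P$ to $V_{\theta}$ and $V_{-\theta}$
are planes in the domains of $\lambda_{\theta}$ and $\lambda_{-\theta}$.

Note that $P_+$ and $P_-$ are isotropic by (i). Define
$$\lambda(P)=\lambda_{\theta}(P_+)\oplus\lambda_{-\theta}(P_-).$$
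This does not depend on the sign of $\theta$, and so it defines a morphism
$G^{\circ}\arrow G_m(A)$ over $k$. It contains $P$. Suppose that
$P'\in G^{\circ}$ lies in $\lambda(P)$. Since $\lambda(P)$ is isotropic and
stable under $\theta$, the line attached to $P'$ in (i) is spanned by $\theta$.
Also $P'_{\pm}\subset\lambda_{\pm\theta}(P_{\pm})$. Hence
$\lambda(P')=\lambda(P)$.

It remains to show that $G^{\circ}$ is not empty. We work over the algebraic
closure and fix $\theta\in T^{\circ}$. Let $Y$ be the space of planes in $V$
whose two projections are isotropic planes. For $n=3$, condition (ii) holds
on all of $Y$. For $n\geq 4$, $Y$ is irreducible, being a bundle with fiber
$GL_2$ over a product of two irreducible varieties of isotropic planes,
and (ii) holds on a dense open subset. The element $\theta$ solves the
equations in (i) for every $P\in Y$, and so (i) is an open condition on $Y$.
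Thus it is enough to find one $P\in Y$ which satisfies (i).

Write $V=S\otimes S'$ and $b=\omega\otimes\omega'$, where $D=\End(S)$,
$A'=\End(S')$, and $\omega,\omega'$ are symplectic forms. The eigenspaces
$S_+$ and $S_-$ of $\theta$ are orthogonal symplectic planes. The elements
of $\theta^{\perp}\subset\Sigma$ anticommute with $\theta$, so they map
each of $S_+$ and $S_-$ into the other. Choose an invertible
$\eta\in\theta^{\perp}$ which is not in $\Theta$, and choose $v,v'\in S'$
with $\omega'(v,v')=1$. Let
$$P=\{ a\otimes v+\eta a\otimes v': a\in S_+\}.$$
Its projections are $S_+\otimes v$ and $S_-\otimes v'$, and so $P\in Y$.
For $x=a\otimes v+\eta a\otimes v'$ and $\xi\in\theta^{\perp}$, we have
$$b(x,\xi x)=\omega(a,\xi\eta a)-\omega(\eta a,\xi a)=2\omega(a,\xi\eta a).$$
This vanishes for all $a\in S_+$ if and only if $\xi\eta$ acts on the plane
$S_+$ as a scalar. In that case $\xi$ agrees with a multiple of $\eta$
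on $S_-$. Being self-adjoint, it agrees with the same multiple on $S_+$.
So the solutions in $\Sigma$ of the equations in (i) are spanned by $\theta$
and $\eta$, and the solutions in $\Theta$ are spanned by $\theta$. \qed

The lemma also applies when all $n$ involutions are orthogonal. Indeed,
$Q_1$ and $Q_2$ then have anticommuting generators $u_1,v_1$ and $u_2,v_2$,
with $u_l$ skew and $v_l$ symmetric. The pairs $(u_1,v_1u_2)$ and
$(u_2,u_1v_2)$ generate two commuting quaternion subalgebras of
$Q_1\otimes Q_2$, and the involution is symplectic on each.

\section{Pfister forms twisted by a conic}

Let $H$ be a quaternion division algebra over $k$, with norm form $\pi$
and conic $C$. We recall three facts about the extension $k(C)/k$.
The kernel of the map on Brauer groups is $\{0,[H]\}$. An anisotropic form
which becomes hyperbolic over $k(C)$ has the form $\pi\otimes\chi$, by (A),
and its Clifford invariant is $(\dim\chi)[H]$. Finally, by Arason's theorem,
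the extension is {\it excellent}: for every form $\varphi$ over $k$,
the anisotropic part of $\varphi_{k(C)}$ is defined over $k$
\cite[section 29]{EKM}.

\begin{lemma}
\label{index}
Let $q$ be an anisotropic form of dimension $2^n$, $n\geq 3$, such that
$q_{k(C)}$ is similar to a Pfister form. Then $q$ has trivial discriminant,
and its Clifford invariant is $0$ or $[H]$. In the first case, $i_1(q)$ is
a multiple of 4. In the second case, $i_1(q)=2$ and $q_{k(C)}$ is anisotropic.
\end{lemma}

{\bf Proof. }Both invariants vanish over $k(C)$, which gives the first
assertion. The algebra $H$ remains a division algebra over $k(q)$, by (B).
The anisotropic part of $q$ over $k(q)$ becomes hyperbolic over $k(q)(C)$,
so it is $\pi\otimes\chi$ for some $\chi$. Thus $i_1(q)=2^{n-1}-2\dim\chi$,
where $\dim\chi$ is even in the first case and odd in the second.
In the second case, (E) gives $i_1(q)=2$. If $q_{k(C)}$ is isotropic,
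then it is hyperbolic. Then $q$ is $\pi$ times a form of even dimension
$2^{n-2}$, and we are in the first case. \qed

The first half of the following lemma is a case of the descent of Pfister
forms along excellent extensions, due to Elman, Lam and Wadsworth \cite{ELW}.

\begin{lemma}
\label{slot}
Let $q$ be as in Lemma \ref{index}, with Clifford invariant $[H]$,
and suppose that $q$ represents 1. Then there is an $n$-fold Pfister form $\Pi$
over $k$ with $\Pi_{k(C)}\cong q_{k(C)}$. Moreover, we can write
$\pi=\lp t,s\rp$ and $\Pi=\lp t\rp\otimes\rho$, with $t,s\in k^*$
and $\rho$ a Pfister form.
\end{lemma}

{\bf Proof. }The form $q_{k(C)}$ is an anisotropic Pfister form. Suppose
that an $r$-fold Pfister form $\Pi_r$ over $k$ becomes a subform of it,
with $r<n$; we start with $\Pi_0=\langle 1\rangle$. The complement is the
anisotropic part of $(q\perp -\Pi_r)_{k(C)}$. By excellence, it represents
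some $a\in k^*$. Put $\Pi_{r+1}=\Pi_r\otimes\langle 1,a\rangle$. Then
$q_{k(C)}$ contains a neighbor of $\Pi_{r+1}$, and so it contains $\Pi_{r+1}$
by (A). We take $\Pi=\Pi_n$.

For the second assertion, it is enough to show that $\Pi'$ and $\pi'$
represent a common element $-t$ \cite[Theorem X.1.5]{Lam}, that is, that
$\Pi'\perp-\pi'$ is isotropic. By Springer's theorem, neither this conclusion
nor the hypotheses are affected by extensions of odd degree. So we can assume
that every finite extension of $k$ has degree a power of 2.

Write $q=\delta\perp\alpha$ and $\Pi=\delta\perp\alpha_1$, with
$\alpha\perp-\alpha_1$ anisotropic. This last form is hyperbolic over $k(C)$
and has Clifford invariant $[H]$. So it is $\pi\otimes\chi$ with $r=\dim\chi$
odd. Let $M$ be its underlying space, of dimension $4r$, and let $M_1$
be the subspace of dimension $2r$ which carries $-\alpha_1$.

The tautological right ideal in $H\otimes O_C$ is isotropic for $\pi$.
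It is a vector bundle of rank 2 and degree $-2$. So $M\otimes O_C$ has
an isotropic subbundle $I$ of rank $2r$ and degree $-2r$. Consider the map
$$I\arrow (M/M_1)\otimes O_C.$$
At any point of $C$ where it is not injective, $\alpha_1$ is isotropic
over the residue field, and hence so is $\Pi$. This does not happen at the
generic point. So the determinant vanishes on a divisor of degree
$2r\equiv 2\pmod 4$. Since $C$ has no rational point, that divisor contains
a point of degree 2. Both $\Pi$ and $\pi$ are hyperbolic over its residue field
$k(\sqrt{t})$, and so $\Pi'$ and $\pi'$ both represent $-t$, by (A). \qed

We can now solve the quadratic Zariski problem for these forms.

\begin{theorem}
\label{conic}
Let $q$ be an anisotropic form of dimension $2^n$, $n\geq 3$, with Clifford
invariant $[H]$, such that $q_{k(C)}$ is similar to a Pfister form.

(1) An anisotropic form $p$ is equivalent to $q$ if and only if it is a subform
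of codimension at most 1 of a form $\widetilde{p}$ with Clifford invariant
$[H]$ such that $\widetilde{p}_{k(C)}$ is similar to $q_{k(C)}$.

(2) There is a variety $B$ over $k$ such that $X_p$ is birational to
$B\times\P^{i_1(p)-1}$ for all these forms $p$.

In particular, any two forms of the same dimension which are equivalent
to $q$ have birational quadrics.
\end{theorem}

{\bf Proof. }Let $p$ be equivalent to $q$. By (B), (C) and Lemma \ref{index},
$p$ has dimension $2^n$ or $2^n-1$. It is anisotropic over $k(C)$,
because $q$ is. By (A), $p_{k(C)}$ is similar to a subform of $q_{k(C)}$.
Let $\widetilde{p}$ be $p$ if $\dim p=2^n$. Otherwise, let it be the form
$p\perp\langle d\rangle$ of trivial discriminant. In either case
$\widetilde{p}_{k(C)}$ is similar to $q_{k(C)}$, since a 1-dimensional
complement is determined by the discriminant. In particular,
$\widetilde{p}$ is anisotropic. By Lemma \ref{index},
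$i_1(\widetilde{p})\geq 2$, and so $\widetilde{p}$ is equivalent to $p$.
Then $i_1(\widetilde{p})=i_1(q)=2$ by (C), and so $\widetilde{p}$ has Clifford
invariant $[H]$. This proves one direction of (1).

We now construct $B$, and prove (2) for every subform $p\subset\widetilde{p}$
as in (1). That will imply the other direction of (1).
Scale $q$ so that it represents 1, and choose $\Pi$, $t$, $s$, $\rho$ as in
Lemma \ref{slot}. Let $i,j$ be anticommuting generators of $H$ with $i^2=t$ and
$j^2=s$, and let $K=k(i)$. For a diagonal quadratic form
$\psi=\langle a_1,\ldots,a_m\rangle$, define a skew-hermitian form
on the right $H$-vector space $H^m$ by
$$h_{\psi}(x,y)=\sum_l \overline{x_l}\, a_l\, i\, y_l.$$
This is obtained from the hermitian form $\sum \overline{x_l}a_ly_l$ on $K^m$
by multiplying by $i$ and extending scalars to $H$. (The same operation occurs
in Lewis's exact sequence of Witt groups \cite{Lewis}.)

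Put $m=2^{n-1}$, and let $A=\End_H(H^m)$ with the involution adjoint
to $h_{\rho}$. Since $\rho$ is a Pfister form, $A$ is a tensor product of $n$
quaternion algebras with orthogonal involution, namely $H$ and $n-1$ split
ones. By Lemma \ref{planes} and the remark after it, $A$ has a congruence
of planes $\lambda:G^{\circ}\arrow G_m(A)$. Let $B$ be its base, of dimension
$2^n-3$. For a field $F$ over $k$, the $F$-points of $G_l(A)$ are the
$H_F$-submodules of $H_F^m$ of dimension $2l$ over $F$ on which $h_{\rho}$
vanishes.

Let $p\subset\widetilde{p}$ be as in (1), scaled so that $\widetilde{p}$
represents 1. Then $\widetilde{p}$ and $\Pi$ are isometric over $k(C)$, and so
$$\widetilde{p}=\lp t\rp\otimes\rho+\lp t,s\rp\otimes\chi$$
in the Witt ring of $k$, for some form $\chi$. Thus $\widetilde{p}$ is
hyperbolic over $K$, and by (A) it is $\lp t\rp\otimes\psi$ for a form $\psi$
of dimension $m$.

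We claim that $h_{\psi}$ is isometric to $h_{\rho}$. Let
$\varphi=\psi\perp-\rho\perp-\lp s\rp\otimes\chi$. The quadratic form
$\lp t\rp\otimes\varphi$ is hyperbolic. By Jacobson's theorem, a hermitian form
over $K$ is hyperbolic if its underlying quadratic form is
\cite[Theorem 10.1.1]{Scharlau}. Therefore $h_{\varphi}$ is hyperbolic.
Also, $\overline{j}ij=si$, which shows that $h_{\lp s\rp}$ is hyperbolic.
So $h_{\psi}$ and $h_{\rho}$ are Witt equivalent and have the same rank.
Witt cancellation proves the claim.

Realize $\widetilde{p}$ on $K^m\subset H^m$, so that
$h_{\psi}(v,v)=\widetilde{p}(v)i$ for $v\in K^m$. By the claim, we can identify
the space of $p$ with a $k$-subspace $W\subset H^m$ such that
$$h_{\rho}(w,w)=p(w)i$$
for $w\in W$. Let $F=k(p)$, and let $x\in W_F$ represent the generic point.
By (B), $H_F$ is a division algebra. So $xH_F$ has dimension 4, and it is
an $F$-point of $G_2(A)$. The identity component of the isometry group of
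$h_{\rho}$ acts transitively on $G_2(A)$ over the algebraic closure.
Its $k$-points are Zariski dense, because it is reductive and $k$ is infinite
\cite[Corollary 18.3]{Borel}. So, after moving $W$ by an isometry over $k$,
we can assume that $xH_F$ lies in $G^{\circ}$.

Now $\lambda(xH_F)$ is an $F$-point of $B$. Let $F_0\subset F$ be the residue
field of its image, and let $\Lambda_0\subset H^m_{F_0}$ be the corresponding
submodule. Then $L_0=W_{F_0}\cap\Lambda_0$ is an isotropic subspace for $p$,
and $L_0\otimes_{F_0}F$ contains $x$. Finally, $i_1(\widetilde{p})=2$ by Lemma
\ref{index}, so $p$ is equivalent to $\widetilde{p}$, and (C) gives
$$\dim X_p-i_1(p)+1=2^n-3=\dim B.$$
By Lemma \ref{count}, $X_p$ is birational to $B\times\P^{i_1(p)-1}$. \qed

\section{Examples and quadrics of other dimensions}
\label{examples}

We first show how many forms Theorems \ref{ruled} and \ref{weil} apply to.
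Let $k=\C((a_1))\cdots((a_n))((t))$. For $v\in \F_2^n$, let $a^v$ be the
corresponding squarefree monomial. For a subset $S\subset\F_2^n$,
let $q_S$ be the diagonal form with entries $ta^v$ for $v\in S$ and $a^v$ for
$v\notin S$. Over $k$, a diagonal form is anisotropic exactly when
its entries are distinct modulo squares. So $q_S$ is anisotropic,
and it becomes a Pfister form over $k(\sqrt{t})$. Its determinant is $t^{|S|}$
modulo squares.

If $|S|$ is even, then $q_S$ has a ruled quadric. It has a binary factor
only if some nonzero translation takes $S$ to itself or to its complement.
For every $n\geq 4$, this fails for $S=\{0,e_1,e_2,e_3\}$, and as $n$ grows
it fails for almost all $S$. By (B), $q_S$ is not equivalent
to any form of larger dimension either.

If $|S|$ is odd, then the birational type of the quadric does not depend on $S$.
There are $2^{n+1}$ square classes in $k$, so we get at least $2^{2^n-n-2}$
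quadrics which are pairwise non-isomorphic, not ruled, and all birational.
They can be told apart by their Witt indices: over $k(\sqrt{ta^v})$,
the form $q_S$ has Witt index $|S-(S+v)|$, the minus sign denoting the
difference of sets. For $n\geq 3$ and suitable $v$, this is 1 for a set
of one element and 3 for a set of three elements. So these two forms are not
half-neighbors, since half-neighbors have equal Witt indices over every
extension field.

The same theorems apply to quadrics of other dimensions which fiber
over a rational variety with a twisted Pfister quadric as the generic fiber.
Here are three cases. The substitution in the first proof is Knebusch's,
as in \cite[Lemma 7.1]{Totarotwo}.

\begin{corollary}
Let $\Pi$ be an $n$-fold Pfister form, $n\geq 2$, let $\rho$ be any nonzero
form, and let $E/k$ be a quadratic extension. Consider the anisotropic forms
$q=q_0\perp\Pi\otimes\rho$ with $(q_0)_E\cong\Pi_E$. If $q_0$ has trivial
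discriminant, then $X_q$ is ruled. The quadrics $X_q$ for which $q_0$ has
nontrivial discriminant are all birational to each other.
\end{corollary}

{\bf Proof. }Write $\rho=\langle b_1,\ldots,b_r\rangle$, so that $X_q$ has
the equation $q_0(y)+\sum b_l\Pi(x_l)=0$. Set one coordinate of $y$ equal to 1.
There is an invertible matrix $T(x)$ of rational functions with
$\Pi(T(x)z)=\Pi(x)\Pi(z)$ \cite[Theorem X.2.11]{Lam}. Substitute
$x_l=T(x_1)z_l$ for $l\geq 2$. This identifies $k(q)$ with the function field
of $q_0\perp c\Pi$ over $k(z_2,\ldots,z_r)$, where
$c=b_1+\sum_{l\geq 2}b_l\Pi(z_l)$. That form is anisotropic, since otherwise
$X_q$ would be rational. After extending scalars to $E$, it becomes the Pfister
form $\langle 1,c\rangle\otimes\Pi$, whatever $q_0$ is. Apply Theorems
\ref{ruled} and \ref{weil}. \qed

\begin{corollary}
Let $\tau$ be an anisotropic Pfister form of dimension at least 2. Let $\Pi_1$
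and $\Pi_2$ be $n$-fold Pfister forms, $n\geq 2$, which become isometric
over $k(\tau)$. If $\Pi_1'\perp-\tau'$ and $\Pi_2'\perp-\tau'$ are anisotropic,
then their quadrics are birational.
\end{corollary}

{\bf Proof. }Project both quadrics to the projective space of $\tau'$.
Let $K$ be its function field and $a\in K$ the generic value of $\tau'$.
The generic fibers are given by the anisotropic forms
$\Pi_l'\perp\langle -a\rangle$. Both have discriminant
$K(\sqrt{-a})=k(\tau)$, and over that field they become the same Pfister form.
Apply Theorem \ref{weil} over $K$. \qed

\begin{corollary}
Let $\varphi$ be an 8-dimensional form of trivial discriminant. Then the
quadric of the 28-dimensional form $\Lambda^2\varphi$ is ruled.
\end{corollary}

{\bf Proof. }We can assume that $\Lambda^2\varphi$ is anisotropic. Its quadric
$X$ is defined by $\tr(u^2)=0$ in the space of skew-adjoint endomorphisms $u$
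of $\varphi$. Fix an anisotropic vector $v$. Let $Y$ be the variety of pairs
$(W,u)$, where $W$ is a nonsingular 4-dimensional subspace containing $v$,
and $u\in X$ maps each of $W$ and $W^{\perp}$ into the other.
Then $\dim Y=12+14=\dim X$.

We recover $W$ from $u$ as in the Lanczos algorithm. At a general point of $Y$,
the space $W$ is spanned by $v,u^2v,u^4v,u^6v$. Indeed, this open condition
holds over the algebraic closure when $u$ is tridiagonal with nonzero
off-diagonal entries in an orthogonal basis that starts with $v$, and such a
$u$ can be chosen in $X$. Hence $Y\arrow X$ is birational.

The subspaces $W$ form a rational variety. The generic fiber of $Y$ over it
is the quadric of $\varphi_1\otimes\varphi_2$, where $\varphi_1$ and $\varphi_2$
are the restrictions of $\varphi$ to $W$ and $W^{\perp}$. These 4-dimensional
forms have the same determinant $d$, and each is similar to a Pfister form once
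$d$ is a square. Their product has trivial discriminant. So its quadric
is ruled, by Theorem \ref{ruled} (or by Corollary \ref{pfister}, if $d$ is
already a square). \qed

The nearest open case is that of forms twisted by an $m$-fold Pfister form
with $m\geq 3$. Corollary \ref{multiple} gives birational maps between many
of them, by multiplying the pairs in Theorems \ref{weil} and \ref{conic}
by a Pfister form. We do not know whether every equivalence is reached
in that way. Nor do we know whether every 16-dimensional form with first Witt
index greater than 1 becomes similar to a Pfister form over a quadratic
extension. By Theorem \ref{ruled}, that would prove the ruledness conjecture
in dimension 16.

\end{document}
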